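\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ABS}[1]{{\left| #1 \right|}}
\newcommand{\PAR}[1]{{\left(#1\right)}}
\newcommand{\BRA}[1]{{\left\{#1\right\}}}
\newcommand{\TV}[1]{{\left\Vert #1\right\Vert}_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A two-clock coupling for an ergodic variant\\ of the telegraph process}
\author{Claude}
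\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Fontbona, Gu\'erin and Malrieu obtained an explicit total variation estimate
for a telegraph process that turns back more often when it moves away from the
origin. We give a short proof of their theorem, with the same rate and smaller
constants. The velocity is written as the product of two random signs, read at
the times $(t-|Y_t|)/2$ and $(t+|Y_t|)/2$, where $Y_t$ is the position. Paths
that share these signs have merged by time $t$ as soon as one Poisson variable
exceeds another, and the estimate follows from Markov's inequality.
\end{abstract}

\section{Introduction}

\subsection{The model and main results}

Velocity jump processes form a basic family of piecewise deterministic Markov
processes (see \cite{Davis} for the general theory). This note concerns the
process ${(Z_t)}_{t\geq0}={((Y_t,W_t))}_{t\geq0}$ on $\dR\times\BRA{-1,+1}$
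generated by
\begin{equation}\label{eq:gen}
Lf(y,w)=w\,\partial_yf(y,w)+\kappa(y,w)\PAR{f(y,-w)-f(y,w)},
\qquad
\kappa(y,w)=a+(b-a)\ind_{\BRA{yw>0}},
\end{equation}
where $0<a<b$. A particle at position $Y_t$ travels with velocity $W_t$. It turns
back at rate $b$ while it recedes from the origin, and at rate $a$ while it
approaches it. Equal rates would give Kac's telegraph process \cite{Kac}. The
bias $b>a$ confines the particle, and Fontbona, Gu\'erin and Malrieu \cite{FGM1}
studied the resulting process as a simple model of bacterial chemotaxis.

Write $\mu_t^{y,w}$ for the law of $Z_t$ given $Z_0=(y,w)$. We prove the main
theorem of \cite{FGM1} in the following stronger form.

\begin{thm}\label{th:main}
The process $(Y,W)$ has a unique invariant probability measure, namely
\[
\mu(dy,dw)=\frac{b-a}{2}e^{-(b-a)\ABS{y}}\,dy\otimes
\frac12(\delta_{-1}+\delta_{+1})(dw).
\]
For all $t\geq0$, $y,\tilde y\in\dR$ and $w,\tilde w\in\BRA{-1,+1}$,
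\begin{equation}\label{eq:main}
\TV{\mu_t^{y,w}-\mu_t^{\tilde y,\tilde w}}\leq
C_0\,e^{\frac{b-a}{2}(\ABS{y}\vee\ABS{\tilde y})}\,e^{-\lambda_ct},
\end{equation}
where
\[
C_0=\frac{2\sqrt b}{\sqrt a+\sqrt b}<2
\quad\text{and}\quad
\lambda_c=\frac{(\sqrt b-\sqrt a)^2}{2}.
\]
\end{thm}

Theorem 1.1 of \cite{FGM1} is this statement with $C_0$ and the exponent
$(b-a)/2$ replaced by
\[
C(a,b)=\PAR{\frac ba}^{5/2}\frac{a+b}{\sqrt{ab}+b}
\quad\text{and}\quad
r(a,b)=\frac{3(b-a)}{4}\vee(b-\sqrt{ab}).
\]
It follows from Theorem~\ref{th:main}: indeed $(b-a)/2\leq r(a,b)$ and, with
$\rho=\sqrt{b/a}>1$,
\[
C_0=\frac{2\rho}{1+\rho}\leq\frac{\rho^4(1+\rho^2)}{1+\rho}=C(a,b).
\]
Since $\int e^{(b-a)\ABS{y}/2}\,d\mu=2$, integrating \eqref{eq:main} gives the
distance to equilibrium.

\begin{cor}\label{cor:eq}
If $Z_0$ has law $\eta$, then the law $\mu_t^\eta$ of $Z_t$ satisfies
\[
\TV{\mu_t^\eta-\mu}\leq
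C_0\PAR{2+\int e^{\frac{b-a}{2}\ABS{y}}\,\eta(dy,dw)}e^{-\lambda_ct}.
\]
\end{cor}

The proof in \cite{FGM1} starts from the Laplace transforms of the excursion
length and of the hitting times of the origin. It then couples two paths in
stages. Their absolute values are first made to cross, with a case analysis on
the initial velocities. They are next stuck together, by using the same
exponential variables in opposite orders. A further coupling matches the signs,
and the durations of all the stages are bounded by stochastic domination. This
scheme is extended to position-dependent rates in \cite{FGM2}, with less explicit
constants. Related models have been treated by hypocoercivity in weighted $L^2$
spaces \cite{Monmarche,CRS}, by Lyapunov functions \cite{BRZ} and by synchronous
coupling \cite{Hahn}. We know of no other proof of the explicit estimate of
\cite{FGM1}.

Here a single construction replaces all the stages, and no excursion or hitting
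time law has to be computed. Each path is built so that
\[
W_t=\alpha\PAR{\frac{t-\ABS{Y_t}}{2}}\,\beta\PAR{\frac{t+\ABS{Y_t}}{2}},
\]
where $\alpha$ and $\beta$ are random functions with values $\pm1$, which change
sign at rates $a$ and $b$. Once $\beta$ has changed sign more often than
$\alpha$, all the paths have visited the origin at one and the same instant, and
the formula gives them the same velocity there.

The ingredients have classical sources. Running one Poisson process per type of
jump, each on its own clock, is Kurtz's random time change \cite{Kurtz}. Sharing
these processes between two copies is known as the common reaction path coupling
(see \cite{AK}). The correspondence between piecewise linear storage processes
and ordinary queues is also well known \cite{KW,AR}, and Lemma~\ref{lem:meet}
below is a form of the principle that ordered queues have merged when the largest
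one empties (see \cite{LMT}). It is noted in \cite{FGM1} that the telegraph
process lacks a natural order. What makes the principle applicable here is that
the two clocks are started at $-\ABS{y}/2$ and $\ABS{y}/2$ rather than at $0$, so
that together they record both the time and the distance to the origin. Finally,
the invariance of $\mu$ is obtained from the usual symmetry of velocity jump
processes under time reversal (see e.g.\ \cite{AL}). No result from these works
is used in the proofs.

\subsection{Preliminaries}\label{sec:prelim}

The exponential and Poisson laws with parameter $\theta$ are written
$\cE(\theta)$ and $\cP(\theta)$. We use the lack of memory and the thinning
property of Poisson processes, and the formula
\begin{equation}\label{eq:pgf}
\dE\PAR{u^N}=e^{\theta(u-1)}\quad\text{for }N\sim\cP(\theta)\text{ and }u>0.
\end{equation}
The total variation distance is normalized as in \cite{FGM1}:
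$\TV{\eta-\tilde\eta}$ is the infimum of $\dP(U\neq\tilde U)$ over all pairs
$(U,\tilde U)$ with marginal laws $\eta$ and $\tilde\eta$. Thus, if two copies of
$Z$ agree from a random time $T$ on, their laws at time $t$ are at distance at
most $\dP(T>t)$ (see \cite{Lindvall}).

The reflected process $(X,V)$ lives on $\dR_+\times\BRA{-1,+1}$ and moves with
velocity $V$. This velocity jumps from $+1$ to $-1$ at rate $b$. It jumps from
$-1$ to $+1$ at rate $a$, and also as soon as $X=0$. Equivalently, $X=\ABS{Y}$
and $V$ is the right derivative of $X$. The proof in \cite{FGM1} goes through
this process. Ours does not, but it yields the corresponding result, with the
constant $1$ in place of $(a+b)b/(2a^2)$ and with $(b-a)/2$ in place of $r(a,b)$.

\begin{thm}\label{th:refl}
The unique invariant probability measure of $(X,V)$ is
$\nu=\cE(b-a)\otimes\frac12(\delta_{-1}+\delta_{+1})$. The law $\nu_t^{x,v}$ of
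$(X_t,V_t)$ started from $(x,v)$ satisfies, for all $t,x,\tilde x\geq0$ and
$v,\tilde v\in\BRA{-1,+1}$,
\[
\TV{\nu_t^{x,v}-\nu_t^{\tilde x,\tilde v}}\leq
e^{\frac{b-a}{2}(x\vee\tilde x)}\,e^{-\lambda_ct}.
\]
\end{thm}

Section~\ref{sec:inv} shows that $\mu$ is invariant. Section~\ref{sec:coal}
builds the coupling and completes the proof of Theorem~\ref{th:main}.
Theorem~\ref{th:refl} is proved in Section~\ref{sec:refl}.

\begin{rem}[Diffusive scaling]
Let $a+b\to\infty$ with $b-a\to2c>0$, and replace $t$ by $t(a+b)/2$. The right
side of \eqref{eq:main} tends to $e^{c(\ABS{y}\vee\ABS{\tilde y})}e^{-c^2t/2}$.
This is exactly the classical coupling bound for reflected Brownian motion with
drift $-c$. The estimate of \cite{FGM1} gives $3c/2$ instead of $c$ in the first
exponent, and its authors suggested that this exponent could be lowered.
\end{rem}

\section{The invariant measure}\label{sec:inv}

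\begin{prop}\label{prop:inv}
If $Z_0$ has law $\mu$, then so does $Z_t$ for every $t>0$.
\end{prop}

\begin{proof}
A path $\gamma$ of $Y$ on $[0,t]$ is specified by its initial slope $w$, its
number $n$ of corners, its starting point $y$ and its corner times
$t_1<\dots<t_n$. Let $m$ be the measure on paths given by $dy\,dt_1\cdots dt_n$
for each pair $(w,n)$. We may ignore the $m$-null set of paths with a corner at
the origin. By \eqref{eq:gen}, the law of ${(Y_s)}_{s\leq t}$ has density
\[
p(\gamma)=\frac{b-a}{4}\,e^{-(b-a)\ABS{\gamma(0)}}\;b^{n_+}a^{n_-}
\exp\PAR{-\int_0^t\kappa(\gamma(s),\gamma'(s))\,ds}
\]
with respect to $m$, where $n_+$ and $n_-$ count the corners at which
$\ABS{\gamma}$ has a local maximum and a local minimum. Since
$\kappa(\gamma,\gamma')=\frac{a+b}{2}+\frac{b-a}{2}\ABS{\gamma}'$ almost
everywhere,
\[
p(\gamma)=\frac{b-a}{4}\;b^{n_+}a^{n_-}
\exp\PAR{-\frac{a+b}{2}\,t-\frac{b-a}{2}\PAR{\ABS{\gamma(0)}+\ABS{\gamma(t)}}}.
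\]
This expression is unchanged by the reversal $\gamma\mapsto\gamma(t-\cdot)$. So
is $m$: for fixed $(w,n)$, the map
$(y,t_1,\dots,t_n)\mapsto(\gamma(t),t-t_n,\dots,t-t_1)$ has Jacobian $\pm1$,
because $\gamma(t)-y$ depends on the $t_i$ only. The reversed path therefore has
the same law as the original one. In particular its initial state $(Y_t,-W_t)$
has law $\mu$, and so has $(Y_t,W_t)$ since $\mu$ is symmetric in $w$.
\end{proof}

\section{The coalescent time}\label{sec:coal}

Fix $\ell\geq0$. We construct on one probability space a copy of $Z$ for each
initial state $(y,w)$ with $\ABS{y}\leq\ell$.

\subsection{Two clocks and two signals}\label{sec:clocks}

\begin{defi}
The \emph{inward clock} and the \emph{outward clock} of a path are
\[
I_t=\frac{t-\ABS{Y_t}}{2}
\quad\text{and}\quad
O_t=\frac{t+\ABS{Y_t}}{2}.
\]
A \emph{signal} is a right-continuous step function from a half-line to
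$\BRA{-1,+1}$. Its discontinuity points are called its \emph{flips}.
\end{defi}

While the particle approaches the origin, $I$ runs at unit speed and $O$ stands
still. While it recedes, the roles are exchanged. Moreover $I_t\leq t/2\leq O_t$,
with equality exactly when $Y_t=0$.

Let $\alpha$ be a signal on $[-\ell/2,\infty)$ whose flips form a Poisson process
of intensity $a$. Independently, let $\Pi$ be a Poisson process of intensity $2b$
on $(0,\infty)$, whose points are marked with independent uniform signs. These
two objects are shared by all the copies.

Given $(y,w)$, define a signal $\beta$ on $[\ABS{y}/2,\infty)$ as follows. It
starts from the value $w\,\alpha(-\ABS{y}/2)$, and at each later point of $\Pi$
it takes the value of the mark. Given $\alpha$ and $\Pi$, each of these points is
a flip with probability $1/2$, independently of the others. Hence the flips of
$\beta$ form a Poisson process of intensity $b$, independent of $\alpha$. The
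purpose of the marks is that $\beta$ forgets its initial value: if $\sigma$ is
the first point of $\Pi$ after $\ell/2$, then
\begin{equation}\label{eq:sigma}
\sigma-\ell/2\sim\cE(2b),
\quad\text{and the restriction of $\beta$ to $[\sigma,\infty)$ does not depend
on $(y,w)$.}
\end{equation}

The path issued from $(y,w)$ alternates between two kinds of runs. The first run
is inward if $yw<0$, and outward otherwise.
\begin{itemize}
\item An \emph{outward run} lasts until $O$ reaches the next flip of $\beta$.
The particle then turns back.
\item An \emph{inward run} lasts until $I$ reaches the next flip of $\alpha$,
where the particle turns back, or until the particle reaches the origin, where it
keeps its velocity, whichever comes first.
\end{itemize}
Here ``next'' means strictly larger than the value of the clock at the start of
the run. Almost surely no flip of $\alpha$ lies in $\Pi\cup\BRA{\ABS{y}/2}$, so
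the two ways of ending an inward run never occur together. Each outward run uses
up a flip of $\beta$, so the runs do not accumulate in finite time.

\begin{lem}\label{lem:law}
The process so constructed has generator \eqref{eq:gen}, and for all $t\geq0$,
\begin{equation}\label{eq:product}
W_t=\alpha(I_t)\,\beta(O_t).
\end{equation}
\end{lem}

\begin{proof}
The two sides of \eqref{eq:product} agree at $t=0$ and change sign at the same
times.

At the start of each run, conditionally on the past of the path, the flips of
$\alpha$ beyond $I$ and those of $\beta$ beyond $O$ are independent Poisson
processes of intensities $a$ and $b$. This holds for the first run. It passes to
the following one by the lack of memory, since a run reads only one of the two
processes, and stops at its first point or at a level known when the run starts.
Consequently the particle turns back at rate $b$ during outward runs and at rate
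$a$ during inward runs, as required.
\end{proof}

\subsection{A common visit to the origin}\label{sec:meet}

Let $r_1<r_2<\cdots$ be the flips of $\alpha$, with $r_0=-\ell/2$, and let
$s_1<s_2<\cdots$ be the flips of $\beta$ in $(\sigma,\infty)$. Set
\[
K=\inf\BRA{k\geq1\,:\,s_k<r_k}
\quad\text{and}\quad
T=2s_K,
\]
with $T=\infty$ if $K=\infty$. By \eqref{eq:sigma}, none of these variables
depends on $(y,w)$.

\begin{lem}\label{lem:meet}
Let $\ABS{y}\leq\ell$. Almost surely on $\BRA{T<\infty}$, the path issued from
$(y,w)$ satisfies
\[
Z_T=\bigl(0,\alpha(s_K)\beta(s_K)\bigr),
\]
and ${(Z_t)}_{t\geq T}$ does not depend on $(y,w)$.
\end{lem}

\begin{proof}
The outward clock starts below $s_1$ and tends to infinity, since $O_t\geq t/2$.
It therefore stops at each $s_k$ for the duration of one inward run, which we
call run $k$ (see Figure~\ref{fi:stairs}). If run $k$ starts with
$I\geq r_{k-1}$, then it ends
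\begin{center}
either at a flip of $\alpha$, with $I\geq r_k$,\qquad
or at the origin, with $I=O=s_k$.
\end{center}
For $k<K$ we have $s_k\geq r_k$, so in both cases run $k+1$ starts with
$I\geq r_k$. As $I_0\geq r_0$, induction shows that run $K$ starts with
$I\geq r_{K-1}$. For this run the first case is impossible, because
$I\leq O=s_K<r_K$. It thus ends at the origin, at time $I+O=2s_K$, and
\eqref{eq:product} gives the velocity. From then on the construction reads only
the restrictions of $\alpha$ and $\beta$ to $[s_K,\infty)$, which are common to
all the paths.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[->] (-0.3,0) -- (6.7,0) node[right] {$O$};
\draw[->] (0,-1.9) -- (0,6.3) node[above] {$I$};
\draw (0,0) -- (6.2,6.2) node[right] {\small $Y=0$};
\draw[dotted] (0,0) -- (1.5,-1.5);
\foreach \s/\k in {2.6/1,3.4/2,4.1/3,5/4}
  {\draw[gray!60] (\s,-1.9) -- (\s,\s);
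   \node[below] at (\s,-1.9) {\small $s_{\k}$};}
\draw[gray!60,dashed] (2,-1.9) -- (2,2);
\node[below] at (2,-1.9) {\small $\sigma$};
\foreach \r/\k in {-0.8/1,0.9/2,2.2/3,5.6/4}
  {\draw[gray!60] (0,\r) -- (6.2,\r);
   \node[left] at (0,\r) {\small $r_{\k}$};}
\draw[very thick,blue] (1.5,-1.5) -- (2.6,-1.5) -- (2.6,-0.8) -- (3.4,-0.8)
  -- (3.4,0.9) -- (4.1,0.9) -- (4.1,2.2) -- (5,2.2) -- (5,5) -- (6.2,5);
\draw[very thick,red,dashed] (0.3,-0.3) -- (2,-0.3) -- (2,0.9) -- (2.6,0.9)
  -- (2.6,2.2) -- (3.4,2.2) -- (3.4,3.4) -- (4.1,3.4) -- (4.1,4.1) -- (5,4.1)
  -- (5,5) -- (6.2,5);
\fill[blue] (1.5,-1.5) circle (2.5pt);
\fill[red] (0.3,-0.3) circle (2.5pt);
\fill (5,5) circle (3pt);
\end{tikzpicture}
\caption{Two paths in the coordinates $(O,I)$. Outward runs are horizontal and
inward runs are vertical. Here $K=4$, and both paths go through $(s_4,s_4)$.}
\label{fi:stairs}
\end{center}
\end{figure}

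\subsection{The tail of the coupling time}\label{sec:tail}

\begin{prop}\label{prop:tail}
For every $t\geq0$, we have
$\dP(T>t)\leq C_0\,e^{\frac{b-a}{2}\ell}\,e^{-\lambda_ct}$.
\end{prop}

\begin{proof}
Let $M=\#\BRA{k\geq1:r_k\leq t/2}$ and $N=\#\BRA{k\geq1:s_k\leq t/2}$. If $N>M$,
then $s_N\leq t/2<r_N$, so that $K\leq N$ and $T\leq t$. The variable $M$ has law
$\cP(a(t+\ell)/2)$ and is independent of $(\sigma,N)$. Given $\sigma$, the law of
$N$ is $\cP(b(t/2-\sigma)^+)$. With $\rho=\sqrt{b/a}>1$, Markov's inequality and
\eqref{eq:pgf} give
\begin{align}
\dP(T>t)\leq\dP(M\geq N)
&\leq\dE\PAR{\rho^{M}}\,\dE\PAR{\rho^{-N}}\notag\\
&\leq e^{(\sqrt{ab}-a)(t+\ell)/2}\;\dE\PAR{e^{-(b-\sqrt{ab})(t/2-\sigma)}}\notag\\
&=e^{\frac{b-a}{2}\ell}\,e^{-\lambda_ct}\;
\dE\PAR{e^{(b-\sqrt{ab})(\sigma-\ell/2)}}.\label{eq:tail}
\end{align}
By \eqref{eq:sigma}, the last expectation equals $2b/(b+\sqrt{ab})=C_0$.
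\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\ell=\ABS{y}\vee\ABS{\tilde y}$. By Lemmas~\ref{lem:law}
and~\ref{lem:meet}, the paths issued from $(y,w)$ and $(\tilde y,\tilde w)$ are
two copies of $Z$ that agree from time $T$ on. Proposition~\ref{prop:tail} then
gives \eqref{eq:main}. The measure $\mu$ is invariant by
Proposition~\ref{prop:inv}. If $\eta$ is another invariant probability measure,
then
\[
\TV{\eta-\mu}\leq\iint\TV{\mu_t^{y,w}-\mu_t^{\tilde y,\tilde w}}\,
\eta(dy,dw)\,\mu(d\tilde y,d\tilde w),
\]
and the right side tends to $0$ as $t\to\infty$ by dominated convergence.
\end{proof}

\section{The reflected process}\label{sec:refl}

\begin{proof}[Proof of Theorem~\ref{th:refl}]
The measure $\nu$ is the image of $\mu$ under
$(y,w)\mapsto(\ABS{y},\mathrm{sgn}(y)w)$, so it is invariant for $(X,V)$. Let
$\ell=x\vee\tilde x$. In the construction of Section~\ref{sec:clocks}, the path
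of $\ABS{Y}$ depends on the flips of the signals but not on their values. The
marks are then unnecessary, and both copies can read the flips of $\beta$ from a
single Poisson process of intensity $b$ on $(0,\infty)$. With $\sigma$ replaced
by $\ell/2$, the proof of Lemma~\ref{lem:meet} shows that both copies of $(X,V)$
are at $(0,+1)$ at time $T$ and agree afterwards. The last expectation in
\eqref{eq:tail} is now $1$, which gives the bound. Uniqueness of $\nu$ follows as
for $\mu$.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
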